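\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cost}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\med}{\operatorname{med}}
\newcommand{\Diss}{\textbf{(Diss)}}
\newcommand{\BMon}{\textbf{(BMon)}}
\newcommand{\Smooth}{\textbf{(Smooth)}}
\newcommand{\Mom}[1]{\textbf{(Mom$_{#1}$)}}

\title{Explicit schemes without the curse of dimensionality\\
for systems of BSDEs with polynomial growth}
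\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reaction--diffusion systems correspond to backward stochastic differential
equations (BSDEs) with polynomial drivers. Explicit time-discretizations of such
equations are known to converge when the driver is monotone. Algorithms of
polynomial cost in the dimension $d$, however, have been available only for
terminal conditions that are bounded uniformly in $d$.

We construct an explicit Monte Carlo scheme for systems whose terminal condition
is unbounded and may grow polynomially with $d$. Its cost is polynomial in $d$ and
in the inverse accuracy $1/\eps$, on any time horizon. It applies to all dissipative
drivers, monotone or not, and to Lipschitz couplings of uniformly monotone blocks.
This includes the vector Allen--Cahn, Ginzburg--Landau, Fisher--KPP and
FitzHugh--Nagumo nonlinearities. For smooth drivers and exactly simulated forward
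dynamics the cost is $O(d^C\eps^{-2-\eta})$ for every $\eta>0$. We also prove that
dissipative BSDEs are well posed without monotonicity. The dissipativity exponent is
sharp: if it is lowered by any amount, every randomized algorithm may need
$2^{d-1}$ evaluations of the terminal condition.
\end{abstract}

\tableofcontents

\section{Introduction}

The main reason to approach a nonlinear parabolic PDE through a BSDE is the hope of
solving it in high dimension. If $\mathcal L$ generates a diffusion $X$ in $\R^d$,
the system
\[
 \partial_tu+\mathcal Lu+f(t,x,u)=0,\qquad u(T,\cdot)=g,
\]
with values in $\R^n$, is represented by $Y_t=u(t,X_t)$, where
\begin{equation}\label{bsde}
 Y_t=g(X_T)+\int_t^Tf(s,X_s,Y_s)\ud s-\int_t^TZ_s\ud W_s .
\end{equation}
In the standard models of reaction and diffusion, the driver $f$ is a polynomial in
$y$.

The classical time-discretizations \cite{BT,Zh} require $f$ to be Lipschitz.
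Lionnet, dos Reis and Szpruch \cite{LRS15,LRS16} studied systems with monotone
drivers of polynomial growth and unbounded terminal conditions. They showed that the
explicit scheme can explode, and that taming the driver restores convergence at the
usual rate. What they obtain is a chain of nested conditional expectations, which
still have to be computed. Grids, regression on generic bases and plain nested
simulation all have cost bounds that are not polynomial in $(d,1/\eps)$. This leaves
the question that motivates the probabilistic approach: can these equations be solved
to accuracy $\eps$ at a cost polynomial in $d$ and $1/\eps$?

\paragraph{Earlier work.}
For globally Lipschitz drivers the answer is yes, by the multilevel Picard method
\cite{EHJK,HJKNW,HJKN}. Hutzenthaler and Nguyen \cite{HN} allow superlinear forward
coefficients, but their driver is globally Lipschitz. Branching diffusions
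\cite{HTT} treat polynomial drivers for small data or short horizons.

The closest result is due to Beck, Hornung, Hutzenthaler, Jentzen and Kruse
\cite{BHHJK}. They reach the cost $O(d\,\eps^{-2-\eta})$ for scalar equations of
Allen--Cahn type, provided that $g$ is bounded uniformly in $d$. The solution is then
bounded, and the driver can be truncated. For unbounded $g$ this argument does not
give a polynomial bound. Truncating a driver of degree $p+1$ at height $R$ creates a
Lipschitz constant $L\approx R^p$, and the multilevel Picard error bounds are at
least exponential in $LT$. Already for $g(x)=|x|^2$ and Brownian motion, $R$ has to
be of order $d$.

\paragraph{Results.}
We give a positive answer for two classes of systems.

The first consists of the \emph{dissipative} drivers. These have a local Lipschitz
constant of order $|y|^p$ and satisfy $\ip y{f(y)}\le K-c|y|^{p+2}$. Every polynomial
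whose top-degree part points strictly inward is of this kind. No monotonicity is
assumed, so the class reaches beyond the existence theory for monotone drivers
\cite{Pa,BDHPS}. It also lies outside the theory of \cite{Ba,BEH}, in which the local
Lipschitz or monotonicity constants grow logarithmically. We therefore prove
well-posedness as well (Theorem~\ref{thm:wp}).

The second class consists of \emph{uniformly monotone blocks with a Lipschitz
coupling}, such as the FitzHugh--Nagumo system. Here the solution can remain large,
and the equation stiff, on the whole of $[0,T]$.

For both classes, the cost of our scheme is polynomial in $1/\eps$ and in the size of
the data (Theorem~\ref{thm:main}), hence in $d$ (Corollary~\ref{cor:sde}). For smooth
drivers it has the Monte Carlo exponent up to an arbitrarily small loss. To our
knowledge these are the first polynomial bounds for polynomial drivers with unbounded
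terminal conditions on an arbitrary horizon. Conversely, replacing $|y|^{p+2}$ by any
lower power in the dissipativity condition brings back the curse of dimensionality,
for every algorithm (Theorem~\ref{thm:lower}).

\paragraph{Method.}
Dissipative solutions obey a bound $|Y_t|\le C(T-t)^{-1/p}$ that does not depend on
$g$. Bounds of this kind go back to Keller and Osserman \cite{Ke,Os}, and were used
for BSDEs by Popier \cite{Po}. We tame the driver at the smaller of this radius and
$R$. The time integral of the resulting Lipschitz constant is then of order $\log R$,
and its exponential is only a power of $R$.

For monotone blocks that integral remains large. We add a linear damping term to both
sides of the Picard iteration, as in the method of monotone iterations \cite{Sa}. The
iteration contracts at a fixed rate only if the damping is comparable, at every point,
to the stiffness of the unknown solution. Estimating this stiffness to full accuracy
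along each path would multiply the cost by a power of $R$ at each level. Instead we
simulate the damping by Poisson thinning \cite{LS}, against a ladder of coarser
approximations that is evaluated lazily. Most candidate times are rejected on a cheap
rung, and each level multiplies the cost by a constant. This ladder is the main new
device. The telescoping of levels comes from \cite{Gi,EHJK}, the robust averaging from
\cite{NY}, and the Poisson product estimator of Section~\ref{sec:rate} is a matrix
version of the one in \cite{BPRF}.

Our drivers do not depend on $Z$, whereas \cite{LRS16} allows a Lipschitz dependence.
We also leave open the case of a general monotone system that belongs to neither
class. The constants and the exponent of $d$ are large and have not been optimized,
and we report no experiments.

\paragraph{}
Section~\ref{sec:setup} contains the assumptions, the scheme and the main results.
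Section~\ref{sec:size} proves the size estimates and reduces the problem to bounded
data. Section~\ref{sec:conv} analyzes the error and the cost of the scheme.
Section~\ref{sec:rate} improves the rate, and Section~\ref{sec:lower} proves the lower
bound. Appendix~\ref{app:aux} collects two auxiliary lemmas, and
Appendix~\ref{app:ex} checks the assumptions on examples.

\section{Assumptions, schemes and main results}\label{sec:setup}

\paragraph{Notation.}
We work on $[0,T]$ with a Brownian motion $W$ and its augmented filtration, and write
$\E_t$ for conditional expectation. A solution of a BSDE is a pair $(Y,Z)$, with $Y$
continuous and adapted and $Z$ predictable, such that
$\E\sup_t|Y_t|^2+\E\int_0^T|Z_t|^2\ud t<\infty$. We write $|\cdot|$ for the Euclidean
and operator norms, and $\Pi_R$ for the projection onto the centered ball of radius
$R$. Given a splitting $y=(y^1,\dots,y^J)$ of $\R^n$ into blocks, we put
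$|y|_*=\max_j|y^j|$. The arguments $(t,x)$ are often omitted.

The \emph{structure constants} are $T>0$, $p>0$, $c\in(0,1]$, $K\ge1$ and $J$. The
letter $C$ denotes a constant that depends only on them and may change from line to
line. Further dependence is shown by a subscript, as in $C_r$ or $C_\eta$.

\subsection{Assumptions on the continuous-time dynamics}

\paragraph{The forward process.}
For each $(t,x)\in[0,T]\times\R^d$ we are given a c\`adl\`ag adapted process
$X^{t,x}$ started from $x$ at time $t$. The family is Markov with respect to the
Brownian filtration, and its law depends measurably on $(t,x)$. We write $\E^{t,x}$
for the corresponding expectation. In \eqref{bsde}, $X=X^{0,x_0}$ and $\xi=g(X_T)$.
No regularity or non-degeneracy is needed.

\paragraph{The driver and the terminal condition.}
The functions $g$ and $f$ are Borel. A parameter $S\ge2$ measures the size of the
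data. In applications it is a power of $d$. The driver satisfies one of the following
two conditions, for all $t,x,y,y'$. We write $\Delta y=y-y'$ and
$\Delta f=f(y)-f(y')$.

\begin{description}
\item[\Diss] We have $J=1$, $|f(0)|\le K$, and
\[
 \ip y{f(y)}\le K-c|y|^{p+2},\qquad |\Delta f|\le K(1+|y|+|y'|)^p|\Delta y| .
\]
\item[\BMon] There are exponents $p_j\in[0,p]$ and Borel functions
$\kappa_j(t,x)\in[0,S]$ such that, for each block $j$,
\[
 \ip{\Delta y^j}{\Delta f^j}\le-c\,w_j|\Delta y^j|^2+K|\Delta y^j||\Delta y|_*,
 \qquad |\Delta f^j|\le K(w_j+1)|\Delta y|_* ,
\]
where $w_j=\kappa_j\,(|y^j|+|y'^j|)^{p_j}$ and $0^0=1$.
\end{description}
The coefficients $\kappa_j$ may be large and may vanish. We also use the following
conditions.
\begin{description}
\item[\Mom r] $\E|g(X_T)|^r+\E\int_0^T|f(s,X_s,0)|^r\ud s\le S^r$.
\item[\Smooth] $f$ is $C^2$ in $y$, and $|D_y^2f|\le S(1+|y|)^p$.
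\end{description}

\paragraph{Cost.}
Each of the following costs one unit: sampling a transition of $X$; evaluating $g$,
$f$, $D_yf$ or $\kappa_j$; drawing a uniform random number; and an elementary
operation on reals, on vectors of $\R^n$ or on $n\times n$ matrices. The cost of a
randomized algorithm is its expected total cost. The structure constants and $S$ are
known to the algorithm.

\subsection{The scheme}\label{sec:scheme}

The scheme is applied after a truncation, which produces a problem of the following
form in both cases.

\begin{definition}\label{def:red}
A \emph{reduced problem of size} $Q\ge2$ consists of Borel functions $g$, $f$, $u$,
$\kappa_j\ge0$ and $\ell:[0,T]\to[1,\infty)$ with the following properties. First,
\begin{equation}\label{mild}
 u(t,x)=\E^{t,x}\Big[g(X_T)+\int_t^Tf\big(s,X_s,u(s,X_s)\big)\ud s\Big].
\end{equation}
Second, $|g|_*$, $|u|_*$, $|f(0)|_*$, $\kappa_j$, $\ell$ and $\exp\int_0^T\ell$ are
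all at most $Q$. Third, with $w_j$ as above,
\begin{equation}\label{red}
 \ip{\Delta y^j}{\Delta f^j}\le-c\,w_j|\Delta y^j|^2+\ell(t)|\Delta y^j||\Delta y|_*,
 \qquad |\Delta f^j|\le(Kw_j+\ell(t))|\Delta y|_* .
\end{equation}
\end{definition}

In our applications $\ell$ and its primitive are elementary functions. The scheme has
four parameters: an odd integer $m\ge2p+4$, a number $A\ge1$, an integer $M$ and a
number $\beta\in[3/4,1)$. They are fixed in Section~\ref{sec:conv} in terms of the
structure constants. The target accuracy at level $k$ is
\[
 \delta_k(t)=2Q\beta^k\exp\Big(2\int_t^T\ell(s)\ud s\Big).
\]
Put $\bar R=3Q^3$ and $\bar a=AQ(1+(2\bar R)^p)$. Let $\bar\Pi$ apply $\Pi_{\bar R}$
to each block, and let $\med$ be the robust selection of Lemma~\ref{lem:med} for the
norm $|\cdot|_*$.

We define random routines by recursion on $k\ge0$. Each takes a point $(t,x)$ as its
input, and \emph{every call uses fresh, independent randomness}.

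\begin{enumerate}
\item \emph{The estimator.} With $D_{-1}=g(X^{t,x}_T)$,
\[
 U_k=\sum_{i=-1}^{k-1}\big(\text{mean of $M4^{k-i}$ copies of }D_i\big),
 \qquad V_k=\bar\Pi\med\big(m\text{ copies of }U_k\big).
\]
\item \emph{The ladder of rates.} For each block $j$ and $0\le i\le k$,
\[
 b^j_{k,i}=A\,2^{k-i}\Big(\ell+\kappa_j\big(|V_i^j|+\delta_i\big)^{p_j}\Big),
 \qquad \hat a_k^j=\min_{0\le i\le k}b^j_{k,i}.
\]
Note that $1\le\hat a^j_k\le b^j_{k,k}\le\bar a$.
\item \emph{The residual.} $F_0=f(V_0)$ and, for $k\ge1$,
\[
 F_k^j=f^j(V_k)-f^j(V_{k-1})+\hat a^j_{k-1}\,\big(U_k^j-U_{k-1}^j\big).
\]
\item \emph{The correction.} To produce $D_k^j$, run $X^{t,x}$ together with a Poisson
clock of rate $\bar a$ on $[t,T]$. Each ring has a mark that is uniform on
$[0,\bar a]$. Visit the rings in chronological order. At a ring $s$, generate
$b^j_{k,0},b^j_{k,1},\dots$ at the point $(s,X_s)$, one after another, and
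\emph{discard the ring as soon as one of them is at most the mark}. If a ring survives
all $k+1$ tests, stop and return
\[
 D_k^j=F_k^j(s,X_s)/\hat a_k^j ,
\]
where $\hat a^j_k$ is the minimum of the values just generated. If no ring survives,
return $0$.
\end{enumerate}
The recursion is well founded, because $U_k$ calls $D_i$ only for $i<k$, while $D_i$
calls only $U_0,\dots,U_i$. No equation is solved at any stage. By induction, each
routine has a bounded output.

\subsection{Main results and outline of the proof}

Under \BMon, the driver is monotone with constant $K\sqrt J$, continuous, and of
polynomial growth in $y$. For such drivers \eqref{bsde} has a unique solution under
\Mom2 \cite{Pa,BDHPS}. For the other class we prove the following.

\begin{theorem}\label{thm:wp}
Assume \Diss. There is an exponent $r_0$, depending only on the structure constants,
such that the BSDE with driver $f$ has a unique solution for every terminal condition
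$\xi\in L^{r_0}$.
\end{theorem}

Under \BMon{} we set $r_0=4$.

\begin{theorem}[Main result]\label{thm:main}
Assume \Diss{} or \BMon, and let $\eps\in(0,1/2]$.
\begin{enumerate}
\item[(i)] Under \Mom{r_0}, the scheme, applied to a truncation of the data, returns
an estimate $\hat Y$ with $\E|\hat Y-Y_0|^2\le\eps^2$ at cost at most $C(S/\eps)^C$.
\item[(ii)] For every $\eta>0$ there is an $r$, depending only on $\eta$ and the
structure constants, with the following property. Under \Mom r and \Smooth, the
accelerated scheme of Section~\ref{sec:rate} reaches the same accuracy at cost at most
$C_\eta S^C\eps^{-2-\eta}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sde}
Let $f=f(t,y)$ satisfy \Diss{} or \BMon, with $|f(t,0)|$ and $\kappa_j(t)$ at most
$Kd^K$. Let $\mathrm dX=b(t,X)\ud t+\sigma(t,X)\ud W$ in $\R^d$, where $W$ is
$d$-dimensional and $\sigma$ is measured in the Frobenius norm. Suppose that $b$ and
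$\sigma$ are $K$-Lipschitz in $x$, and $\frac12$-H\"older in $t$ with constant
$Kd^K(1+|x|)$. Suppose also that
\begin{gather*}
 |x_0|+|b(t,0)|+|\sigma(t,0)|+|g(0)|\le Kd^K,\\
 |g(x)-g(x')|\le Kd^K(1+|x|+|x'|)^K|x-x'| .
\end{gather*}
Then $Y_0$ can be computed with root mean square error $\eps$ using, on average,
$Cd^C\eps^{-C}$ evaluations of the coefficients, random numbers and elementary
operations. Suppose in addition that a transition of $X$ can be sampled exactly in
$Kd^K$ operations and that \Smooth{} holds with $S=Kd^K$. Then
$C_\eta d^C\eps^{-2-\eta}$ operations suffice, for every $\eta>0$.
\end{corollary}

The next result shows that the structural assumptions cannot be replaced by
coercivity. It concerns arbitrary randomized algorithms that know $f$ and $X$ and
evaluate $g$ at adaptively chosen points.

\begin{theorem}\label{thm:lower}
Let $T=1$, $n=2$, and let $X$ be a $d$-dimensional Brownian motion started at $0$.
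\begin{enumerate}
\item[(a)] For every $0\le q<p$ there is an autonomous driver that satisfies \Diss{}
with $|y|^{q+2}$ in place of $|y|^{p+2}$, and for which the conclusion below holds.
\item[(b)] The conclusion also holds for $f(y)=(0,\,y_1y_2-y_2^3)$, which satisfies
$\ip y{f(y)}\le|y|^2/4$.
\end{enumerate}
For each $d$ there is a family of smooth functions $g$, whose supremum norms and
Lipschitz constants are bounded by a fixed polynomial in $d$, such that \eqref{bsde}
has a unique bounded solution for each of them. Any algorithm that computes $Y_0$ with
root mean square error at most $1/(8e)$ on this family makes, on one of its members,
at least $2^{d-1}$ evaluations of $g$ on average.
\end{theorem}

\paragraph{Outline of the proof.}
Truncation at height $R$ gives a reduced problem whose size is polynomial in $R$. The
truncation error decays like a high power of $1/R$ (Proposition~\ref{prop:trunc}). For
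a reduced problem, the means of the $U_k$ follow a damped Picard iteration
(Lemma~\ref{lem:iter}). The ladder keeps the damping comparable to the local stiffness
(Lemma~\ref{lem:rates}). As a result, each level multiplies the error by $\beta$
(Proposition~\ref{prop:step}) and the cost by a constant
(Proposition~\ref{prop:cost}). These estimates give part~(i) of
Theorem~\ref{thm:main}. For part~(ii) we use part~(i) at low accuracy to linearize the
equation.

\section{Size estimates and truncation}\label{sec:size}

\subsection{The almost-sure estimate}

In this subsection and the next we assume \Diss. Put $R_0=(2K/c)^{1/(p+2)}\ge1$, so
that $\ip y{f(y)}\le-\frac c2|y|^{p+2}$ for $|y|\ge R_0$. Define
\[
 \rho(t)=C_0(T-t)^{-1/p},\qquad C_0^p=\max\big(2/(cp),\,R_0^pT,\,1\big).
\]
Then $\rho\ge R_0$ and $\rho'\le\frac c2\rho^{p+1}$ on $[0,T)$.

\begin{lemma}\label{lem:size}
Every solution with driver $f$ and terminal condition $\xi$ satisfies
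\[
 |Y_t|\le R_0+\E_t|\xi|\qquad\text{and}\qquad|Y_t|\le\rho(t).
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be either the constant $R_0$ or the function $\rho$. Let $\chi$ be
$C^2$, convex and zero on $(-\infty,0]$, with $0\le\chi'\le1$. The map
$y\mapsto\chi(|y|-\varrho(t))$ is $C^2$ and convex. By It\^o's formula, the drift of
$\chi(|Y_t|-\varrho(t))$ is at least
\[
 \chi'\big(|Y_t|-\varrho(t)\big)\Big(-\frac{\ip{Y_t}{f(Y_t)}}{|Y_t|}-\varrho'(t)\Big)\ge0 .
\]
The stochastic integral is a martingale, since its integrand is bounded by $|Z|$.
Letting $\chi$ tend to the positive part, we get
\[
 (|Y_t|-\varrho(t))^+\le\E_t(|Y_s|-\varrho(s))^+,\qquad t\le s<T .
\]
Now let $s\uparrow T$ and use dominated convergence. For $\varrho=\rho$ the right side
tends to $0$.
\end{proof}

\subsection{Taming the driver and well-posedness}

For $R\ge R_0$ define
\[
 \rho_R=\min(R,\rho),\qquad f^R(t,x,y)=f\big(t,x,\Pi_{\rho_R(t)}y\big).
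\]
The Lipschitz constant of $f^R(t,x,\cdot)$ is at most
\[
 K(1+2\rho_R(t))^p\le\ell_R(t):=C_*\Big(1+\frac1{T-t+R^{-p}}\Big),
 \qquad C_*=2\cdot3^pKC_0^p .
\]
With $\gamma=pC_*$ we have the key bound
\begin{equation}\label{loghorizon}
 \exp\int_0^T\ell_R(t)\ud t=e^{C_*T}(1+TR^p)^{C_*}\le CR^\gamma .
\end{equation}
We set $r_0=4(\gamma+p+1)$.

\begin{lemma}\label{lem:tame}
Let $Y^R$ solve the Lipschitz BSDE with data $(\Pi_R\xi,f^R)$.
\begin{enumerate}
\item[(a)] We have $|Y^R_t|\le\rho_R(t)$. Hence $Y^R$ also solves the BSDE with data
$(\Pi_R\xi,f)$.
\item[(b)] If $r\ge r_0$, $\xi\in L^r$, and $Y$ is any solution with data $(\xi,f)$,
then
\[
 \sup_t\|Y_t-Y^R_t\|_{L^2}\le C_r\big(1+\|\xi\|_{L^r}\big)^{r/2}R^{-r/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lipschitz BSDEs are uniquely solvable \cite{PP}. Let $Y'$ be the solution with
terminal condition $\Pi_R\xi$ and driver $f(\Pi_Ry)$. For $|y|\ge R$ we have
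$\ip y{f(\Pi_Ry)}\le0$. The proof of Lemma~\ref{lem:size}, with $\varrho=R$, gives
$|Y'|\le R$. So $Y'$ is a solution with driver $f$, and Lemma~\ref{lem:size} gives
$|Y'_t|\le\rho_R(t)$. It is therefore a solution with driver $f^R$, and $Y'=Y^R$.

(b) Put $h_s=f(Y_s)-f^R(Y_s)$. Since $|Y_s|\le\rho(s)$, we have $h_s=0$ unless
$|Y_s|>R$. Thus $|h_s|\le C|Y_s|^{p+1}\mathbf 1_{\{|Y_s|>R\}}$. The first bound of
Lemma~\ref{lem:size} now gives
\[
 \|\xi-\Pi_R\xi\|_{L^2}+\sup_s\|h_s\|_{L^2}
 \le C_r(1+\|\xi\|_{L^r})^{r/2}R^{p+1-r/2}.
\]
Moreover,
\[
 |Y_t-Y^R_t|\le\E_t\Big[|\xi-\Pi_R\xi|
 +\int_t^T\big(\ell_R(s)|Y_s-Y^R_s|+|h_s|\big)\ud s\Big].
\]
Take $L^2$ norms, and apply Gronwall's lemma and \eqref{loghorizon}. The claim follows
because $\gamma+p+1-r/2\le-r/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By Lemma~\ref{lem:tame}(b), every solution is the limit of $Y^R$ as $R\to\infty$. This
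gives uniqueness.

For existence, apply (b) to $Y^{2R}$, which by (a) is a solution with data
$(\Pi_{2R}\xi,f)$. We see that $Y^{2^k}$ converges in
$L^2(\mathrm dt\otimes\mathbb P)$ to some $Y$. By Lemma~\ref{lem:size} the sequence is
bounded in $L^{r_0}(\mathrm dt\otimes\mathbb P)$, and $r_0>2p+2$. It therefore
converges in $L^{2p+2}$, and $f(Y^{2^k})\to f(Y)$ in $L^2$. Passing to the limit gives
$Y_t=\E_t[\xi+\int_t^Tf(Y_s)\ud s]$. Martingale representation provides $Z$, and
Doob's inequality gives the required integrability.
\end{proof}

\subsection{Reduction to bounded data}

Put $g^R=\Pi_Rg$. Under \Diss{} we use the driver $f^R$ defined above. Under \BMon{}
we put $f^R(y)=f(y)-f(0)+\Pi_Rf(0)$.

\begin{proposition}\label{prop:trunc}
Assume \Diss{} or \BMon, and let $R\ge\max(R_0,S^2)$. The data $(g^R,f^R)$ define a
reduced problem of size $Q\le CR^C$. Under \Mom r with $r\ge r_0$, its solution $u$
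satisfies
\[
 |Y_0-u(0,x_0)|\le C_r\,(S^2/R)^{r/4}.
\]
\end{proposition}

\begin{proof}
Under \Diss, take $\kappa_1=0$ and $\ell=\ell_R$. The solution started from any point
is bounded by $\rho_R$, and the error bound is Lemma~\ref{lem:tame}(b).

Under \BMon, take $\ell=K$. Let $Y$ and $Y'$ be solutions with data $(\xi,f)$ and
$(\xi',f')$, where $f$ is monotone with constant $K\sqrt J$. It\^o's formula for
$(|Y-Y'|^2+\iota)^{1/2}$, with $\iota\downarrow0$, gives the usual estimate
\begin{equation}\label{monstab}
 |Y_t-Y'_t|\le e^{K\sqrt JT}\,\E_t\Big[|\xi-\xi'|+\int_t^T|f(Y'_s)-f'(Y'_s)|\ud s\Big].
\end{equation}
Compare the truncated equation with the one that has driver $f-f(0)$ and solution
zero. This shows that the truncated solution, started from any point, is bounded by
$R'=e^{K\sqrt JT}(1+T)R$. Comparing it with $Y$ instead bounds the error at time $0$
by $CR^{1-r}S^r\le C(S^2/R)^{r/4}$.

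In both cases the truncated solution also solves a BSDE whose driver is bounded and
Lipschitz in $y$, obtained by composing with a projection. Picard iteration and the
Markov property then show that it equals $u(s,X_s)$, for a Borel function $u$ that
satisfies \eqref{mild}. The remaining requirements of Definition~\ref{def:red} follow
from \eqref{loghorizon} and $S\le R$.
\end{proof}

\section{Convergence and cost of the scheme}\label{sec:conv}

Throughout this section we fix a reduced problem, and prove the following.

\begin{proposition}\label{prop:red}
The parameters $m,A,M,\beta$ can be chosen, depending only on the structure constants,
so that for all $k$ and all $(t,x)$,
\[
 \E|U_k-u|^2\le CQ^6\beta^{2k}\qquad\text{and}\qquad
 \text{the cost of $U_k$ is at most }C^{k+1}Q^C .
\]
In particular, root mean square error $\eps\le1$ is reached at cost $C(Q/\eps)^C$.
\end{proposition}

\subsection{The iteration behind the scheme}

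We introduce the deterministic functions
\[
 u_k=\E U_k,\qquad e_k=u_k-u,\qquad a^j_k=\E\hat a^j_k,\qquad
 \psi_k=\E F_k,\qquad v_k=\E D_k .
\]
For a bounded function $a\ge0$, let
\[
 \cR_ah(t,x)=\E^{t,x}\int_t^Te^{-\int_t^sa(s',X_{s'})\ud s'}h(s,X_s)\ud s .
\]
Since $\delta_k'=-2\ell\delta_k$, integration along each path gives
\begin{equation}\label{barrier}
 \cR_a\big((a+2\ell)\delta_k\big)\le\delta_k,\qquad
 \cR_a(a\delta_k^2)\le\delta_k^2,\qquad \cR_aa\le1 .
\end{equation}

Consider the routine $D^j_k$ and write $a=a^j_k$. For the analysis, imagine that all
$k+1$ rates are generated at every ring. Given the path of $X$, the rings with their
marks and rates form a marked Poisson process. A ring survives exactly when its mark is
below $\hat a^j_k$, so the surviving rings have intensity $a(s,X_s)$. Given the path,
a ring at time $s$ is thus visited with probability $\exp(-\int_t^sa)$. Let $\chi$ be
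a quantity computed at each ring from its position, its mark and its own randomness.
If $\chi$ is bounded or nonnegative, the Mecke formula \cite[Chapter~4]{LP} gives
\begin{equation}\label{mecke}
 \E\sum_{\text{visited rings}}\chi=\cR_a\big(\bar a\,\E\chi\big).
\end{equation}
Given $\hat a^j_k$, a ring survives with probability $\hat a^j_k/\bar a$, and $F_k$ is
drawn independently. Therefore
\begin{equation}\label{Dmoments}
 v^j_k=\cR_{a^j_k}\psi^j_k,\qquad
 \E|D^j_k|^2=\cR_{a^j_k}\Big(\E\big[1/\hat a^j_k\big]\,\E|F^j_k|^2\Big).
\end{equation}

\begin{lemma}\label{lem:iter}
For all $k$ and $j$, we have $e^j_{k+1}=\cR_{a^j_k}h^j_k$, where
\[
 h^j_k=\E f^j(V_k)-f^j(u)+a^j_ke^j_k .
\]
\end{lemma}

\begin{proof}
Products with $a_k$ are taken block by block. By construction $u_{k+1}=u_k+v_k$. By
\eqref{Dmoments} and Lemma~\ref{lem:voc},
$v_k=\E^{t,x}\int_t^T(\psi_k-a_kv_k)\ud s$. Hence
\[
 u_k=\E^{t,x}\Big[g(X_T)+\int_t^T\varphi_k\ud s\Big],\qquad
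 \varphi_0=0,\quad\varphi_{k+1}=\varphi_k+\psi_k-a_kv_k .
\]
By independence, $\psi_{k+1}=\E f(V_{k+1})-\E f(V_k)+a_kv_k$. It follows by induction
that $\varphi_k+\psi_k=\E f(V_k)$. So $\varphi_{k+1}=\E f(V_k)-a_k(e_{k+1}-e_k)$.
Subtracting \eqref{mild}, we obtain
$e_{k+1}=\E^{t,x}\int_t^T(h_k-a_ke_{k+1})\ud s$. Apply Lemma~\ref{lem:voc} once more.
\end{proof}

\subsection{Estimates for the rates}

For a constant $\nu\in(0,1]$ chosen below, we shall prove by induction that, at every
point,
\begin{equation}\tag{H$_k$}
 |e_k|_*\le\delta_k\qquad\text{and}\qquad\E|U_k-u_k|^2\le\nu^2\delta_k^2 .
\end{equation}
Under (H$_k$) we have $|u_k|_*\le Q+\delta_0\le\bar R$. So $\bar\Pi$ fixes $u_k$, and
Lemma~\ref{lem:med} gives
\begin{equation}\label{Vmom}
 \E|V_k-u_k|_*^m\le C\nu^m\delta_k^m,\qquad
 \E\,\Xi_k^m\le C,\quad\text{where }\ \Xi_k=1+|V_k-u|_*/\delta_k .
\end{equation}
The local stiffness of block $j$ at level $k$ is
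\[
 \theta^j_k=\ell+\kappa_j\big(|u^j|+\delta_k\big)^{p_j}.
\]
This function is not available to the algorithm. The next lemma shows that the ladder
tracks it.

\begin{lemma}\label{lem:rates}
Assume \textup{(H$_0$)--(H$_k$)}, and put $B=2^{p+1}$. There is a constant $C_1\ge1$,
depending only on $p$ and $m$, such that, omitting the index $j$,
\[
 \E b_{k,i}\le C_1AB^{k-i}\theta_k,\qquad
 \E\hat a_k^2\le(C_1A\theta_k)^2,\qquad
 \E[1/\hat a_k]\le\frac{C_1}{A\theta_k}.
\]
In particular, $A\theta_k/C_1\le a_k\le C_1A\theta_k$.
\end{lemma}

\begin{proof}
For $i\le k$ we have $\delta_k\le\delta_i\le2^{k-i}\delta_k$. Hence
\[
 |u^j|+\delta_k\le(|V^j_i|+\delta_i)\,\Xi_i,\qquad
 |V^j_i|+\delta_i\le2^{k-i}(|u^j|+\delta_k)\,\Xi_i .
\]
It follows that
\[
 A\,2^{k-i}\theta_k\,\Xi_i^{-p}\le b_{k,i}\le AB^{k-i}\theta_k\,\Xi_i^p .
\]
The first two claims follow from \eqref{Vmom} and $\hat a_k\le b_{k,k}$. For the third,
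\[
 \E[1/\hat a_k]\le\sum_{i\le k}\E[1/b_{k,i}]
 \le\frac1{A\theta_k}\sum_{i\le k}2^{-(k-i)}\,\E\,\Xi_i^p .
\]
The lower bound on $a_k$ follows by Jensen's inequality.
\end{proof}

\subsection{The one-step estimate}

Put $K_1=2^pK$ and $c_1=3^{-p}c/8$.

\begin{lemma}\label{lem:contr}
Fix $(t,x)$, a block $j$, a vector $y$ and $\delta>0$. Let
$\theta=\ell+\kappa_j(|y^j|+\delta)^{p_j}$ and $a\ge K_1^2\theta/(2c_1)$. If
$|e|_*\le\delta$, then
\[
 \big|ae^j+f^j(y+e)-f^j(y)\big|\le(a-c_1\theta+2\ell)\,\delta .
\]
\end{lemma}

\begin{proof}
Write $\Delta=f^j(y+e)-f^j(y)$, and let $w_j$ be the weight of the pair $(y+e,y)$. We
have $w_j\le2^p(\theta-\ell)$, so \eqref{red} gives $|\Delta|\le K_1\theta\delta$.

If $|e^j|\le\delta/2$, the left side is at most $(a/2+K_1\theta)\delta$. This is at
most $(a-c_1\theta)\delta$, because $a/2\ge2K_1^2\theta$.

If $|e^j|\ge\delta/2$, then
\[
 |y^j|+|y^j+e^j|\ge\max(|y^j|,\delta/2)\ge(|y^j|+\delta)/3 .
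\]
So $w_j\ge3^{-p}(\theta-\ell)$, and \eqref{red} gives
$\ip{e^j}\Delta\le(-2c_1(\theta-\ell)+\ell)\delta^2$. Using
$K_1^2\theta^2\le2c_1a\theta$ and $c_1\le1/8$, we find
\[
 |ae^j+\Delta|^2\le\delta^2\big(a^2-4c_1a(\theta-\ell)+2a\ell+2c_1a\theta\big)
 \le\delta^2a\,(a-2c_1\theta+4\ell).
\]
The inequality of arithmetic and geometric means concludes the proof.
\end{proof}

We now fix $m$ as the least odd integer that is at least $2p+4$, and set
\[
 A=\frac{C_1K_1^2}{2c_1},\qquad\beta=1-\frac{c_1}{2(C_1A+2)} .
\]

\begin{proposition}\label{prop:step}
There are $\nu$ and $M$, depending only on the structure constants, such that
\textup{(H$_k$)} holds for all $k$.
\end{proposition}

\begin{proof}
We have $|e_0|_*\le2Q\le\delta_0$ and $\E|U_0-u_0|^2\le JQ^2/M$. So (H$_0$) holds if
$M\ge J/\nu^2$. Assume (H$_0$)--(H$_k$), and fix a block $j$.

\emph{The bias.} Since
$|V^j_k|+|u^j_k|\le(|u^j|+\delta_k)(2+|V_k-u_k|_*/\delta_k)$, the bounds \eqref{red}
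and \eqref{Vmom} give
\[
 |\E f^j(V_k)-f^j(u_k)|
 \le C\theta^j_k\,\E\Big[\big(2+|V_k-u_k|_*/\delta_k\big)^p|V_k-u_k|_*\Big]
 \le C_2\nu\,\theta^j_k\delta_k .
\]
Choose $\nu=\min(1,c_1/(2C_2))$. By Lemma~\ref{lem:rates} and the choice of $A$,
Lemma~\ref{lem:contr} applies with $y=u$, $e=e_k$ and $a=a^j_k$. Therefore
\[
 |h^j_k|\le\big(a^j_k+2\ell-\tfrac12c_1\theta^j_k\big)\delta_k
 \le\beta\,(a^j_k+2\ell)\,\delta_k .
\]
The last step uses $a^j_k+2\ell\le(C_1A+2)\theta^j_k$. Lemma~\ref{lem:iter} and
\eqref{barrier} yield $|e^j_{k+1}|\le\beta\delta_k=\delta_{k+1}$.

\emph{The variance.} We claim that
\begin{equation}\label{Fmom}
 \E|F^j_i|^2\le C(\theta^j_i\delta_i)^2,\qquad i\le k .
\end{equation}
By \eqref{red}, $|f^j(V_i)-f^j(u)|\le C\theta^j_i\delta_i\,\Xi_i^{p+1}$, and
$\Xi_i^{p+1}$ is bounded in $L^2$ by \eqref{Vmom}. For $i=0$ we add the bound
$|f^j(u)|\le Q+K\theta^j_0Q\le C\theta^j_0\delta_0$. For $i\ge1$ we use
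$\delta_{i-1}\le2\delta_i$ and $\theta^j_{i-1}\le2^p\theta^j_i$. In the last term of
$F^j_i$ the two factors are independent. Their $L^2$ norms are at most $C\theta^j_i$
and $C\delta_i$, by Lemma~\ref{lem:rates} and the induction hypothesis. This proves
\eqref{Fmom}.

Now \eqref{Dmoments}, Lemma~\ref{lem:rates} and \eqref{barrier} give
\[
 \E|D^j_i|^2\le C\,\cR_{a^j_i}(\theta^j_i\delta_i^2)
 \le C\,\cR_{a^j_i}(a^j_i\delta_i^2)\le C\delta_i^2 .
\]
Thus $\E|D_i|^2\le C_3\delta_i^2$ for $-1\le i\le k$, where $\delta_{-1}=\delta_0/\beta$
and $C_3\ge J$ depends on neither $M$ nor $k$. Since $\beta^2\ge1/2$,
\[
 \E|U_{k+1}-u_{k+1}|^2\le\sum_{i=-1}^k\frac{C_3\delta_i^2}{M4^{k+1-i}}
 \le\frac{C_3\delta_{k+1}^2}M\sum_{i=-1}^k2^{-(k+1-i)}
 \le\frac{C_3}M\,\delta_{k+1}^2 .
\]
The choice $M=\lceil C_3/\nu^2\rceil$ gives (H$_{k+1}$).
\end{proof}

\subsection{The cost}

Let $\cost_k\ge1$ be the supremum over $(t,x)$ of the cost of $U_k$.

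\begin{proposition}\label{prop:cost}
We have $\cost_k\le C^{k+1}\bar a$.
\end{proposition}

\begin{proof}
We first bound the cost of $D^j_k$. There are at most $\bar aT$ rings on average.
Sampling $X$ at these times and performing the first test costs at most $C\bar a$,
because $\cost_0\le C$.

For $i\ge1$, test $i$ is performed at a ring only if the mark is below $b^j_{k,i-1}$.
By Lemma~\ref{lem:rates}, this has probability at most $CB^{k-i}\theta^j_k/\bar a$.
The test uses fresh randomness and costs at most $C\cost_i$. By \eqref{mecke} and
\eqref{barrier}, the total cost of the tests with index $i$ is at most
\[
 CB^{k-i}\cost_i\,\cR_{a^j_k}\theta^j_k\le CB^{k-i}\cost_i .
\]
The large rate $\bar a$ has cancelled from this bound.

Finally, $F_k$ is called at most once, at a cost of at most $C\sum_{i\le k}\cost_i$.
Altogether, $D_k$ costs at most $C(\bar a+\sum_{i\le k}B^{k-i}\cost_i)$. The
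definition of $U_k$ then gives
\[
 \cost_k\le C\bar a\,4^k+C\sum_{i<k}\cost_i\sum_{l=i}^{k-1}4^{k-l}B^{l-i}
 \le C\bar a\,4^k+C\sum_{i<k}(4B)^{k-i}\cost_i .
\]
The numbers $x_k=(4B)^{-k}\cost_k$ therefore satisfy $x_k\le C\bar a+C\sum_{i<k}x_i$,
and so $x_k\le C\bar a(1+C)^k$.
\end{proof}

Proposition~\ref{prop:red} follows from Propositions~\ref{prop:step}
and~\ref{prop:cost}, since $\delta_k\le2Q^3\beta^k$ and $\bar a\le CQ^C$.

\begin{remark}
This section never uses the fact that the blocks share a forward process.
Proposition~\ref{prop:red} remains true, with the same proof, if the $j$-th block of
\eqref{mild} is driven by a Markov process of its own. Reduced problems with unequal
diffusivities are thus covered too.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(i) and of the polynomial bound for SDEs}

Under \Mom r, take
\begin{equation}\label{Rchoice}
 R=C_rS^2\eps^{-4/r}.
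\end{equation}
If $C_r$ is large enough, Proposition~\ref{prop:trunc} gives a truncation error of at
most $\eps/2$. Apply Proposition~\ref{prop:red} at $(0,x_0)$ with accuracy $\eps/2$.
For $r=r_0$ this proves Theorem~\ref{thm:main}(i). \qed

\medskip
We turn to the first statement of Corollary~\ref{cor:sde}. Let $\bar X$ be the Euler
scheme with step $h$. The standard moment and error estimates \cite{KP} rest on the
Burkholder--Davis--Gundy and Gronwall inequalities, whose constants do not depend on
the dimension. They give
\[
 \|g(X_T)\|_{L^r}\le C_rd^C,\qquad\|g(X_T)-g(\bar X_T)\|_{L^2}\le Cd^Ch^{1/2}.
\]
So \Mom r holds for every $r$, with $S=C_rd^C$. Choose $R$ by \eqref{Rchoice} with
$r=r_0$. Replacing $g^R(X_T)$ by $g^R(\bar X_T)$ changes the truncated solution at time
$0$ by at most $CR^Cd^Ch^{1/2}$. This follows from Gronwall's lemma and
\eqref{loghorizon} under \Diss, and from \eqref{monstab} under \BMon. Hence a step $h$
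with $1/h\le C(d/\eps)^C$ makes the change at most $\eps$.

For $t$ between the grid points $t_i$ and $t_{i+1}$, the pair
$(\bar X_{t_i},W_t-W_{t_i})$ defines a Markov process in $\R^{2d}$. Its transitions
can be sampled exactly with $Cd^2/h$ operations and coefficient evaluations. Apply
Proposition~\ref{prop:red} to the reduced problem for this process, and replace $\eps$
by $\eps/2$. \qed

\section{Recovering the Monte Carlo rate}\label{sec:rate}

We now assume \Smooth{} and prove Theorem~\ref{thm:main}(ii). Choose $R$ by
\eqref{Rchoice}, and let $u$ be the solution of the reduced problem. Let $B_t$ be the
centered ball of radius $\rho_R(t)$ under \Diss, and of radius $R'$ under \BMon. It
contains all values of $u(t,\cdot)$.

In this section $g$ stands for $g^R$. The driver $f$ is the original one under \Diss,
and $f^R$ under \BMon. In both cases $f$ is $C^2$ in $y$ and \eqref{mild} holds. After
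enlarging $Q\le CR^C$, we may assume that $|g|$ and the radius of $B_t$ are at most
$Q$, and that on $B_t$
\begin{equation}\label{smoothQ}
 |f|,\ |D_yf|,\ |D^2_yf|\le Q,\qquad
 \ip e{D_yf\,e}\le\bar\ell(t)|e|^2,\qquad\exp\int_0^T\bar\ell\le Q .
\end{equation}
Here $\bar\ell=\ell_R$ under \Diss, and $\bar\ell=K\sqrt J$ under \BMon.

For a routine $U$, let $\operatorname{Rob}(U)$ be the projection onto $B_t$ of the
Euclidean $\med$ of five copies of $U$. By Lemma~\ref{lem:med},
$\|\operatorname{Rob}(U)-u\|_{L^4}\le C_4\|U-u\|_{L^2}$ for an absolute constant
$C_4\ge1$. Fix $\lambda\in(0,1/2]$ and put $\eps_k=\lambda^{k+2}$. By
Proposition~\ref{prop:red} there is a routine $\tilde V_0$ with values in $B_t$, of
cost at most $C(Q/\lambda)^C$, such that $\|\tilde V_0-u\|_{L^4}\le\eps_0$ at every
point.

\subsection{The linearized equation}

Let $\hat H=D_yf(\tilde V_0)$ and $H=\E\hat H$. Let $\Psi$ solve
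$\partial_s\Psi_{t,s}=\Psi_{t,s}H(s,X_s)$ with $\Psi_{t,t}=I$, and put
$\mathcal Ih=\E^{t,x}\int_t^T\Psi_{t,s}h(s,X_s)\ud s$. Lemma~\ref{lem:voc} gives
\begin{equation}\label{lin}
 u=\E^{t,x}\big[\Psi_{t,T}\,g(X_T)\big]+\mathcal I\big(f(u)-Hu\big).
\end{equation}

To sample $\Psi_{t,s}$, run a Poisson clock of rate $Q^2$ on $(t,s)$. Let
$\hat\Psi_{t,s}$ be the product, from left to right in chronological order, of
independent copies of $I+Q^{-2}\hat H$ taken at the rings. Expanding the product gives
the Dyson series of $\Psi$, so $\E[\hat\Psi_{t,s}\mid X]=\Psi_{t,s}$. By
\eqref{smoothQ}, $|I+Q^{-2}\hat H|^2\le1+Q^{-2}(2\bar\ell+1)$. Consequently
\[
 \E\big[|\hat\Psi_{t,s}|^2\mid X\big]\le\exp\int_t^s(2\bar\ell+1)\le e^TQ^2 .
\]
For a routine $G$, define
\[
 \hat{\mathcal I}G=(T-t)\,\hat\Psi_{t,\tau}\,G(\tau,X_\tau),
\]
with $\tau$ uniform on $[t,T]$ and $G$ drawn independently. This has mean
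$\mathcal I(\E G)$, and its $L^2$ norm is at most $CQ\sup\|G\|_{L^2}$.

\subsection{The accelerated scheme and proof of Theorem~\ref{thm:main}(ii)}

Write $N(y)=f(y)-\hat Hy$, where $\hat H$ is drawn independently of the argument $y$.
Define
\[
 G_0=\hat\Psi_{t,T}\,g(X_T)+\hat{\mathcal I}\big(N(\tilde V_0)\big),\qquad
 G_i=\hat{\mathcal I}\big(N(\tilde V_i)-N(\tilde V_{i-1})\big)\quad(i\ge1).
\]
The two terms in $G_i$ use the same copy of $\hat H$. Clearly
$\|G_0\|_{L^2}\le s_0$ with $s_0=CQ^3$. Put $s_i=\eps_i$ for $i\ge1$. For $k\ge1$, let
\[
 \tilde U_k=\sum_{i=0}^{k-1}\Big(\text{mean of }
 \big\lceil4kC_4^2s_i^2/\eps_k^2\big\rceil\text{ copies of }G_i\Big),\qquad
 \tilde V_k=\operatorname{Rob}(\tilde U_k).
\]

We claim that $\|\tilde V_k-u\|_{L^4}\le\eps_k$ at every point, provided
$\lambda\le1/(CQ^2)$ with $C$ large enough. Suppose that this holds for all $i<k$. Let
$\tilde V_0'$ be the copy of $\tilde V_0$ used in $\hat H$. Taylor's formula on the
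convex set $B_t$ gives
\[
 |N(\tilde V_i)-N(u)|\le Q\big(|\tilde V_i-u|+|\tilde V'_0-u|\big)|\tilde V_i-u| .
\]
Hence $\|N(\tilde V_i)-N(u)\|_{L^2}\le2Q\eps_0\eps_i$. For $1\le i<k$ it follows that
\[
 \|G_i\|_{L^2}\le CQ^2\eps_0\eps_{i-1}=CQ^2\lambda\,\eps_i\le s_i .
\]
So the standard deviation of $\tilde U_k$ is at most $\eps_k/(2C_4)$. The means of the
$G_i$ telescope, and \eqref{lin} gives
\[
 |\E\tilde U_k-u|=\big|\mathcal I\big(\E[N(\tilde V_{k-1})-N(u)]\big)\big|
 \le CQ^2\lambda\,\eps_k\le\eps_k/(2C_4).
\]
This proves the claim.

Let $\cost_*=C(Q/\lambda)^C$ bound the costs of $\tilde V_0$ and $\hat\Psi$, and let
$\tilde\cost_k$ be the largest cost of $\tilde V_k$ over all points. Then
\[
 \tilde\cost_k\eps_k^2\le Ck\Big(Q^6\cost_*+\sum_{i=1}^{k-1}\eps_i^2
 (\cost_*+\tilde\cost_i+\tilde\cost_{i-1})\Big).
\]
By induction, $\tilde\cost_k\le C(k)\,Q^6\cost_*\eps_k^{-2}$, where $C(k)$ depends only
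on $k$ and the structure constants.

Given $\eta'>0$, take $\lambda=\eps^{\eta'}/(CQ^2)$, and let $k$ be the least index
with $\eps_k\le\eps/2$. Then $k\le\lceil1/\eta'\rceil$, and $\eps_k\ge\lambda\eps/2$ if
$k\ge1$. The estimate $\tilde V_k(0,x_0)$ is within $\eps$ of $Y_0$ in $L^2$, and its
cost is at most
\[
 C_{\eta'}(Q/\lambda)^C\eps^{-2}\le C_{\eta',r}\,S^C\eps^{-2-C(\eta'+1/r)} .
\]
It remains to take $\eta'$ small and $r$ large. The second statement of
Corollary~\ref{cor:sde} follows by taking $S=C_rd^C$. \qed

\section{Sharpness of the assumptions}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. In both examples, a large first component amplifies
the second. An exponentially small part of the terminal condition then has an effect of
order one.

\paragraph{The drivers.}
In case (a), increasing $q$ strengthens the assumption up to a change of constants. We
may therefore suppose that $\max(0,p-1)<q<p$. Let $\chi(w)=\min(w,1-w)^+$ and
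\[
 f(y)=\Big(-|y_1|^qy_1,\ \ (1+y_1^2)^{p/2}\chi(y_2)-|y_2|^qy_2\Big).
\]
Its local Lipschitz constant is $O((1+|y|)^p)$. Since $p<q+2$,
\[
 \ip y{f(y)}\le(1+y_1^2)^{p/2}-|y_1|^{q+2}-|y_2|^{q+2}\le K-c|y|^{q+2}
\]
for suitable $K$ and $c$.

In both cases we take $g=(L,g_2)$, with $L$ a large constant and $0\le g_2\le1$. Write
$\tau=1-t$. The first component of the solution is deterministic. It equals
$(L^{-q}+q\tau)^{-1/q}$ in case (a), and $L$ in case (b). The second component solves a
scalar BSDE with a locally Lipschitz driver $h(\tau,w)$. We have $h(\tau,0)=0$ and
$h(\tau,\bar w)\le0$, where $\bar w=1$ in case (a) and $\bar w=\sqrt L$ in case (b). By
truncation and the scalar comparison theorem there is a unique bounded solution
$w(\tau,X_{1-\tau})$, with $0\le w\le\bar w$.

Define
\[
 \text{(a)}\quad\tau_0=L^{-q},\ \ \mu=(1+2q)^{-p/q}L^p-1;\qquad\quad
 \text{(b)}\quad\tau_0=\tfrac12,\ \ \mu=L-1 .
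\]
For large $L$ we have $2\tau_0\le1$, and
\begin{equation}\label{hlow}
 h(\tau,w)\ge-w\ \text{ for }w\in[0,1],\qquad
 h(\tau,w)\ge\mu w\ \text{ for }w\in[0,\tfrac12],\ \tau\le2\tau_0 .
\end{equation}
In both cases $\mu\tau_0$ grows like a positive power of $L$.

\paragraph{The terminal conditions.}
Let $\phi:\R\to[0,1]$ be smooth, $1$-periodic, not identically zero, and supported in
$(0,\frac12)+\mathbb Z$. For $\vartheta\in\{0,\frac12\}^d$ put
\[
 g_2^\vartheta(x)=\prod_{i=1}^d\phi\big(x_i/\sqrt{\tau_0}-\vartheta_i\big).
\]
These $2^d$ functions have disjoint supports, and their Lipschitz constants are
$O(\sqrt{d/\tau_0})$. Let $\pi_0=\min_{a\in\R}\E\phi(a+G)\in(0,1)$, where $G$ is a
standard normal variable. Choose $L$, bounded by a polynomial in $d$, so that
$\mu\tau_0\ge1+d\log(1/\pi_0)$. The family consists of $(L,0)$ and the
$(L,g_2^\vartheta)$.

If $g_2=0$, then $w=0$. Now let $g_2=g^\vartheta_2$. By \eqref{hlow}, the function
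$e^{-\tau}\E g_2(x+W_\tau)$ is a subsolution. Hence
$w(\tau_0,x)\ge e^{-1}\pi_0^d$ for \emph{every} $x$. From time $\tau_0$ onward we
compare with a function of $\tau$ alone. It starts at $e^{-1}\pi_0^d$, grows at the
exponential rate $\mu$ until it reaches $1/2$, and then decays at rate $1$. By the
choice of $L$ it reaches $1/2$ before time $2\tau_0$, so it is a subsolution by
\eqref{hlow}. We conclude that $w(1,0)\ge1/(2e)$.

\paragraph{The count.}
Consider the event that the second component of the output is smaller than $1/(4e)$ in
absolute value. By Chebyshev's inequality, it has probability at least $3/4$ for
$g_2=0$, and at most $1/4$ for $g_2=g_2^\vartheta$. With the same random seed, the two
runs coincide unless the run on $g_2=0$ evaluates $g$ in the support of
$g_2^\vartheta$. That event therefore has probability at least $1/2$. The supports are
disjoint, so summing over $\vartheta$ shows that the run on $g_2=0$ makes at least
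$2^{d-1}$ evaluations on average. \qed

\appendix

\section{Auxiliary results}\label{app:aux}

The first lemma is the robust selection of Nemirovski and Yudin \cite{NY}. Let $m=2l+1$
and let $\zeta_1,\dots,\zeta_m$ be points of $\R^n$, with any norm $\|\cdot\|$. Define
$\med(\zeta_1,\dots,\zeta_m)$ as the point $\zeta_i$ that minimizes the radius of the
smallest closed ball around $\zeta_i$ containing at least $l+1$ of the points. Ties are
broken by the index.

\begin{lemma}\label{lem:med}
If the $\zeta_i$ are independent and $\E\|\zeta_i-y\|^2\le s^2$ for all $i$, then
\[
 \E\|\med(\zeta_1,\dots,\zeta_m)-y\|^m\le C_ms^m ,
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Suppose that at least $l+1$ of the points lie within distance $\tau$ of $y$. Each of
them has radius at most $2\tau$, and so does the selected point. Two majorities
intersect, so the selected point lies within $3\tau$ of $y$. Otherwise, at least $l+1$
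points lie farther than $\tau$ from $y$, which has probability at most
$2^m(s/\tau)^{m+1}$. Integrating this tail bound gives the claim.
\end{proof}

\begin{lemma}[Variation of constants]\label{lem:voc}
Let $g$, $h$, $v$ and the matrix-valued function $H$ be bounded and Borel. Let
$\partial_s\Psi_{t,s}=\Psi_{t,s}H(s,X_s)$ and $\Psi_{t,t}=I$. The following identities,
each required for all $(t,x)$, are equivalent:
\begin{align*}
 v(t,x)&=\E^{t,x}\Big[g(X_T)+\int_t^T(h+Hv)(s,X_s)\ud s\Big],\\
 v(t,x)&=\E^{t,x}\Big[\Psi_{t,T}\,g(X_T)+\int_t^T\Psi_{t,s}h(s,X_s)\ud s\Big].
\end{align*}
\end{lemma}

\begin{proof}
We have $\Psi_{t,s}=I+\int_t^sH(s',X_{s'})\Psi_{s',s}\ud s'$. With the Markov property
and Fubini's theorem, this shows that the function defined by the second formula solves
the first equation. That equation has at most one bounded solution, by Gronwall's
lemma.
\end{proof}

\section{Verifications for some standard drivers}\label{app:ex}

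\paragraph{Polynomials with an inward leading part.}
Let $f$ be a polynomial map of degree $p+1\ge3$, whose top-degree part satisfies
$\ip y{f_{\rm top}(y)}<0$ for $y\ne0$. By homogeneity and compactness,
$\ip y{f_{\rm top}(y)}\le-2c|y|^{p+2}$ for some $c>0$. Young's inequality absorbs the
lower-order terms, so \Diss{} and \Smooth{} hold. A monotone polynomial always
satisfies the non-strict version of this sign condition.

Examples are the vector Allen--Cahn driver $y-|y|^2y$, its matrix version $y-yy^\top y$,
and the complex Ginzburg--Landau driver
\[
 (1+\mathrm i\alpha_1)y-(1+\mathrm i\alpha_2)|y|^2y,\qquad y\in\mathbb C\cong\R^2,
\]
for all real $\alpha_1,\alpha_2$. At a real point $y$, the quadratic form of the
derivative of the cubic term is $-y^2(3e_1^2+2\alpha_2e_1e_2+e_2^2)$. So for
$|\alpha_2|>\sqrt3$ this driver satisfies no one-sided Lipschitz condition.

\paragraph{Fisher--KPP and competitive Lotka--Volterra systems.}
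Let $f_i(y)=y_i\,(\lambda_i-\sum_j\alpha_{ij}|y_j|)$, with $\alpha_{ij}\ge0$ and
$\alpha_{ii}>0$. Then \Diss{} holds with $p=1$, and Theorem~\ref{thm:main}(i) applies.
Each component solves a linear BSDE whose coefficient is bounded above, so
\[
 Y^i_t=\E_t\Big[\xi^i\exp\int_t^T\Big(\lambda_i-\sum_j\alpha_{ij}|Y^j_s|\Big)\ud s\Big].
\]
For nonnegative terminal conditions the solution is therefore nonnegative, and the
absolute values can be dropped.

\paragraph{Coupled blocks and FitzHugh--Nagumo.}
For $q\ge0$ and vectors $y,y'$,
\begin{align*}
 \ip{y-y'}{|y|^qy-|y'|^qy'}
 &=\tfrac12(|y|^q+|y'|^q)|y-y'|^2+\tfrac12(|y|^q-|y'|^q)(|y|^2-|y'|^2)\\
 &\ge2^{-q-1}(|y|+|y'|)^q|y-y'|^2 .
\end{align*}
Hence \BMon{} holds for
\[
 f^j(t,x,y)=-\kappa_j(t,x)\,|y^j|^{p_j}y^j+\Phi^j(t,x,y),
\]
for any $\Phi$ that is Lipschitz in $y$, uniformly in $(t,x)$. The forcing
$\Phi(t,x,0)$ may be unbounded.

In a scalar block, the first term may be replaced by any fixed polynomial in $y^j$ of
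odd degree with a negative leading coefficient. Young's inequality again absorbs its
lower-order terms. In particular, the FitzHugh--Nagumo driver
\[
 f(y)=\big(y_1(1-y_1)(y_1-\alpha_0)-y_2+\alpha_1,\ \ \alpha_2y_1-\alpha_3y_2\big)
\]
satisfies \Smooth, and \BMon{} with $J=2$, $p_1=2$, $\kappa_1=1$ and $\kappa_2=0$. It
does not satisfy \Diss.

\end{document}
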